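# The conserved-Hopf instability is generically subcritical in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing amplitude equations for the conserved-Hopf instability let the amplitude scale as the square root of the distance $\delta$ from onset. We show that in dimension $d\ge2$ nonlinearity takes over much earlier, because waves with orthogonal wave vectors resonate. For general parabolic systems with two conservation laws we derive a quadratic amplitude equation and prove an error bound. Under one generic condition on the linear dispersion relation, this equation has explosive solutions. The full system then has sustained traveling patterns of amplitude proportional to $|\delta|$ below onset, whatever its cubic terms. We also determine the size of the smallest perturbation that fails to decay in a periodic domain of size $L$. It scales as $|\delta|+L^{-2}$ for rectangular and hexagonal domains, and as $|\delta|+L^{-2d/(d+1)+o(1)}$ for almost every domain shape.

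---

Nonequilibrium systems with two conserved densities often begin to oscillate on the largest available scales. Examples include protein reaction networks, active mixtures and heated liquid films [1–4]. At this conserved-Hopf instability, two modes have complex conjugate growth rates $\lambda$ and $\bar\lambda$ with

$$\lambda(k)=(\delta-i\omega)k^2-Dk^4+O(k^6),\qquad \omega>0,\quad \operatorname{Re}D>0. \tag{1}$$

For $\delta\sim\varepsilon^2$ the unstable modes have wavenumbers of order $\varepsilon$, frequencies of order $\varepsilon^2$ and growth rates of order $\varepsilon^4$.

Frohoff-Hülsmann and Thiele [1] obtained a general nonreciprocal Cahn-Hilliard model near this onset by a formal expansion with amplitudes of order $\varepsilon$. In one dimension, Greve and Thiele [5] eliminated the fast oscillation and found a cubic nonlocal equation. Most recently, Şengül [6] used a center manifold reduction [7] to decide when the onset on a circle is continuous and when it is a jump. There the outcome depends on a competition between quadratic and cubic terms.

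Here we show that for $d\ge2$ the quadratic terms generically dominate. The frequencies $\omega k^2$ of three waves $p$, $q$ and $p+q$ add up exactly when $p\cdot q=0$, which is impossible on a line. Such interactions of long waves have been studied by formal expansions for particular convection problems [4,8,9], and other triads occur at the codimension-two Hopf–Turing point [10]. Explosive growth of a triad with complex couplings is classical in plasma physics [11]. Our contribution is a rigorous theory for general systems at the codimension-one onset, with matching upper and lower bounds for the stability threshold.

We consider two conserved fields $w\in\mathbb R^2$ and $N\ge0$ nonconserved fields $n$, measured from a uniform steady state. With $u=(w,n)$,

$$\partial_tw=\nabla\cdot J[u],\qquad \partial_tn=H[u]. \tag{2}$$

We make three assumptions.

- **(A1)** The system is invariant under translations, rotations and reflections. Its right-hand sides are finite sums of products of derivatives of $u$, of total order at most $2m$, with coefficients analytic in $(u,\delta)$.
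- **(A2)** It is parabolic: in the matrix $\Lambda(k)$ of the linearized problem, the coefficient of $k^{2m}$ has only eigenvalues with negative real part.
- **(A3)** At $\delta=0$ all eigenvalues of $\Lambda(k)$ have negative real part, except for two zero eigenvalues at $k=0$. These continue as in Eq. (1).

This class includes reaction-diffusion systems ($m=1$) as well as Cahn-Hilliard and thin-film models with nonconstant mobilities ($m=2$).

Let $n=h(w)$ be the local equilibria of the nonconserved fields. On them, the part of $J$ with a single derivative is $\mathbb D(w)\nabla w$, with a $2\times2$ matrix $\mathbb D$. Let $\mu(w)$ be its eigenvalue with $\mu(0)=i\omega-\delta$, and let $e$ be the corresponding eigenvector of $\mathbb D(0)$. Writing $w=\psi e+\bar\psi\bar e$, we define $a$ and $b$ by

$$\mu(w)=\mu(0)+a\psi+b\bar\psi+O(|w|^2). \tag{3}$$

Thus $a$ and $b$ follow from a linear stability analysis at neighboring mean densities. Our genericity condition, at $\delta=0$, is

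$$ab\notin(-\infty,0]. \tag{4}$$

It does not depend on the normalization of $e$, and it excludes only a half-line of the complex plane.

We work in periodic domains with wave vectors in $\varepsilon\Gamma$, where $\Gamma\subset\mathbb R^d$ is a fixed lattice. The domain size is then of order $1/\varepsilon$. The mean of $w$ is zero, and we use the norm $\|u\|=\sum_k|\hat u_k|$, which bounds the maximum of $|u|$. The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of the small parameters. The following four results are proved in the Supplementary Material.

**(i) Amplitude equation.** Let $\delta=\varepsilon^2\delta_2$ and $T=\varepsilon^4t$. Set

$$u^A=\varepsilon^2\sum_{K\in\Gamma\setminus0}A_K(T)\,e^{i\varepsilon K\cdot x-i\omega\varepsilon^2K^2t}\,\big(e,h'(0)e\big)+\text{c.c.},$$

where

$$\partial_TA_K=K^2\Big[(\delta_2-DK^2)A_K-\frac a2\sum_{\substack{P+Q=K\\P\perp Q}}A_PA_Q-b\sum_{Q\perp K}A_{K+Q}\bar A_Q\Big]. \tag{5}$$

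Here $\omega$ is taken at the actual $\delta$ and all other coefficients at $\delta=0$. For every lattice there is a function $\chi(\varepsilon)\to0$ with the following property. If $\sum|K|^6|A_K|$ is bounded on $[0,T_0]$, $\varepsilon$ is small and $\|u(0)-u^A(0)\|\lesssim\chi\varepsilon^2$, then

$$\|u(t)-u^A(t)\|\lesssim\chi\varepsilon^2\qquad\text{for }0\le t\le T_0/\varepsilon^4 .$$

For square, hexagonal and cubic lattices, $\chi\asymp\varepsilon$.

The nonlinearity of the original system enters Eq. (5) only through $a$ and $b$. At the amplitude $\varepsilon$ used in Ref. [1], the resonant terms would act on the time scale $\varepsilon^{-3}$, well before linear growth or cubic saturation.

**(ii) Explosive growth.** Assume (4), and let $P\perp Q$ be nonzero vectors in $\Gamma$. The modes $P$, $Q$, $P+Q$ span an invariant subspace of Eq. (5). For every $\delta_2$, an open set of solutions in this subspace blows up in finite time. If the sum of the three linear growth rates is positive, almost every solution in it blows up, however small it is initially.

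**(iii) Subcritical patterns.** Assume (4). Let $p,q\in\mathbb R^d$, let $\kappa=\max(|p|,|q|)$ be small, and suppose

$$\min(|p|,|q|)\ge\kappa/2,\qquad |p\cdot q|\le\kappa^4,\qquad -\kappa^2\le\delta\le0. \tag{6}$$

Then the full system (2) has an exact traveling solution

$$u=U(p\cdot x-\Omega_1t,\;q\cdot x-\Omega_2t),\qquad \|u\|\asymp\kappa^2,$$

where $U$ is $2\pi$-periodic in both arguments and $w$ has mean zero.

Choosing $\kappa^2=|\delta|$ gives sustained patterns of amplitude $\asymp|\delta|$ where the uniform state is linearly stable. This is the sense in which we call the instability subcritical. In a fixed finite domain, the first primary branch may still bifurcate supercritically.

**(iv) Stability threshold.** For $\delta\le0$, let $\Theta$ be the largest radius such that every solution with $\|u(0)\|<\Theta$ exists for all times and decays to zero. Assume (4), and let $|\delta|$ and $\varepsilon$ be small. If $\Gamma$ contains two nonzero orthogonal vectors, then

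$$\Theta\asymp|\delta|+\varepsilon^2. \tag{7}$$

For almost every lattice, in the sense of Lebesgue measure on Gram matrices, and for every small $s>0$,

$$|\delta|+\varepsilon^{\frac{2d}{d+1}+s}\;\lesssim\;\Theta\;\lesssim\;|\delta|+\varepsilon^{\frac{2d}{d+1}-s}. \tag{8}$$

For every lattice, $\Theta\asymp|\delta|$ once $\varepsilon\ll|\delta|^{3/2}$.

The exponent in Eq. (8) has a simple origin. A generic lattice has no exact resonances, but among its vectors of length about $K$ the smallest value of $|P\cdot Q|$ is about $K^{2-2d}$. The detuning $\varepsilon^2K^{2-2d}$ drops below the damping $\varepsilon^4K^4$ at $K=\varepsilon^{-1/(d+1)}$. Such a triad sustains itself at amplitude $\varepsilon^2K^2$. The exponent is $4/3$ in two dimensions and $3/2$ in three. For $d=1$ our lower bound gives $\Theta\gtrsim\varepsilon$, the amplitude scale of Refs. [1,5].

In summary, the weakly nonlinear behavior at a generic conserved-Hopf instability in $d\ge2$ is governed by three-wave resonance. Stabilizing cubic terms do not prevent sustained states below onset, even in models whose one-dimensional onset is continuous. Section 6 of the Supplementary Material gives an example.

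Several questions remain open. Results (i) and (ii) show that solutions exceed any given multiple of $\varepsilon^2$ within a bounded slow time, but they do not identify the state finally reached. We have not analyzed the stability of the patterns in (iii). Systems whose components have different differential orders fall outside (A2).

---

# Supplementary Material

## 1. Slow and fast modes

Throughout, $|\delta|$ and $\|u\|$ are small. We use estimates for sums of Fourier moduli in the manner of Lei and Lin [12].

*Structure of the equations.* By reflection symmetry, every term in Eq. (2) has an even number of derivatives. By isotropy, $J$ has no term without derivatives, and its terms with one derivative are a matrix function of $u$ times $\nabla u$. By (A3), the derivative-free part of $H$ has a stable Jacobian with respect to $n$. Hence $h$ exists and is analytic.

We replace $n$ by $v=n-h(w)$ and now write $u=(w,v)$. Since $\|\cdot\|$ is a Banach algebra norm, the old and new norms are comparable, and $n=h'(0)w+v+O(\|w\|^2)$. In the new variables:

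- every term in the equation for $w$ has at least two derivatives;
- every term in the equation for $v$ has at least two derivatives or a factor $v$.

*Decomposition.* The off-diagonal blocks of $\Lambda(k)$ are now $O(k^2)$. Decoupling the stable block leaves the matrix $-k^2(\mathbb D(0)+O(k^2))$, whose eigenvalues are simple. Fix a small $k_0$. For $0<|k|\le k_0$, the eigenvalue $\lambda(k)$ therefore has right and left eigenvectors

$$e(k)=(e,0)+O(k^2),\qquad \ell(k)=(\ell,0)+O(k^2),$$

with $\ell\cdot e=1$ and $\ell\cdot\bar e=0$. For these $k$ we write

$$\hat u_k=\psi_k\,e(k)+\overline{\psi_{-k}}\;\overline{e(k)}+f_k ,$$

where $f_k$ lies in the stable spectral subspace. For all other $k$ we set $\psi_k=0$ and $f_k=\hat u_k$.

By (A2), (A3) and compactness,

$$|e^{t\Lambda(k)}f_k|\le Ce^{-c(1+k^{2m})t}|f_k|.$$

We measure $f_k$ in the uniformly equivalent norm $\sup_{t\ge0}e^{c(1+k^{2m})t}|e^{t\Lambda(k)}f_k|$, in which $C=1$. Define

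$$\|\psi\|_j=\sum|k|^j|\psi_k|,\qquad E=\|\psi\|_0,\qquad F=\sum|f_k|,\qquad F_*=\sum(1+k^{2m})|f_k| .$$

Then $\|u\|\asymp E+F$ and $\|v\|\lesssim\|\psi\|_2+F$.

*Nonlinear terms.* In a convolution, all wavenumber factors can be bounded by the largest wavenumber involved. Hence the nonlinear part $\mathcal N$ of the system satisfies

$$\|\mathcal N\|_0\lesssim(E+F)(\|\psi\|_2+F_*), \tag{S1}$$

with the corresponding Lipschitz bound for differences. Projecting with $\ell(k)$ gives

$$\dot\psi_k=\lambda(k)\psi_k+B_k+R_k,\qquad 0<|k|\le k_0. \tag{S2}$$

Here $B$ is the quadratic part of $\ell\cdot\nabla\cdot(\mathbb D(w)\nabla w)$ at $w=\psi e+\bar\psi\bar e$:

$$B=\nabla\cdot\big(a\,\psi\nabla\psi+b\,\bar\psi\nabla\psi+b'\psi\nabla\bar\psi+a'\bar\psi\nabla\bar\psi\big). \tag{S3}$$

The coefficients $a=\ell\cdot\mathbb D'[e]e$ and $b=\ell\cdot\mathbb D'[\bar e]e$, with $\mathbb D'$ the directional derivative at $0$, agree with Eq. (3) by first-order perturbation theory.

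Every term of $R$ is quadratic in $\psi$ with at least four wavenumber factors, or at least cubic in $\psi$ with at least two such factors, or contains $f$. Therefore

$$\|R\|_0\lesssim E\|\psi\|_4+E^2\|\psi\|_2+(E+F)F_*. \tag{S4}$$

For the fast modes, Eq. (S1) and $\|\psi\|_2\lesssim E$ give, after absorbing $(E+F)F_*$,

$$\dot F+cF_*\lesssim E\|\psi\|_2\lesssim E^2. \tag{S5}$$

*Existence.* For small data, the Duhamel map is a contraction in the norm

$$\sum_k\Big(\sup_{t\le1}|\hat u_k|+\int_0^1(1+k^{2m})|\hat u_k|\,dt\Big).$$

This follows from (A2) and $\|\mathcal N\|_0\lesssim\|u\|\sum(1+k^{2m})|\hat u_k|$. Solutions thus exist uniquely as long as $\|u\|$ stays small. All differential inequalities here hold for almost every $t$.

## 2. Removal of nonresonant interactions

We use a normal form transformation [13], but only for triads whose detuning exceeds their damping. For $p,q\in\varepsilon\Gamma\setminus0$, put $\kappa=\max(|p|,|q|)$ and define

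$$g^2=\min_{p,q}\big(|p\cdot q|+\kappa^4\big),\qquad g_*^2=\min_{p\cdot q\ne0}\big(|p\cdot q|+\kappa^4\big).$$

Then $\varepsilon^2\lesssim g\le g_*\lesssim\varepsilon$.

Let $\psi_p^+=\psi_p$, $\psi^-_p=\overline{\psi_{-p}}$, $\lambda^+=\lambda$ and $\lambda^-=\bar\lambda$. Then $B_k$ is a sum of terms $\beta\,\psi^\sigma_p\psi^{\sigma'}_q$ with $p+q=k\neq0$ and $|\beta|\lesssim\kappa^2$. The mismatch of such a triad is

$$\Upsilon=\lambda(k)-\lambda^\sigma(p)-\lambda^{\sigma'}(q),\qquad \operatorname{Im}\Upsilon=-\omega\Xi+O(\kappa^4),$$

where $\Xi=k^2-\sigma p^2-\sigma'q^2$. For the signs $++$, $+-$, $-+$, $--$, the quantity $\Xi$ equals $2p\cdot q$, $2k\cdot q$, $2k\cdot p$ and $k^2+p^2+q^2$, respectively. Consequently

$$\Xi\ne0\ \Rightarrow\ |\Xi|+\kappa^4\gtrsim g_*^2,\qquad\qquad \Xi=0\ \Rightarrow\ \kappa^2\gtrsim g. \tag{S6}$$

Fix a large constant $C_0$ and distinguish three classes.

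*Resonant triads*, $\Xi=0$. Their sum is denoted by $B^{\rm res}$. For a mixed product $\psi_{k+q}\overline{\psi_q}$, Eq. (S3) gives the coefficient $-b\,k\cdot(k+q)+b'k\cdot q$. At resonance $k\cdot q=0$, so this equals $-bk^2$. Hence

$$B^{\rm res}_k=-k^2\Big[\frac a2\sum_{p+q=k,\;p\perp q}\psi_p\psi_q+b\sum_{q\perp k}\psi_{k+q}\overline{\psi_q}\Big]. \tag{S7}$$

By Eq. (S6), $\|B^{\rm res}\|_0\lesssim(E/g)\|\psi\|_4$.

*Nearly resonant triads*, $0<|\Xi|<C_0\kappa^4$. Here $\kappa^2\gtrsim g_*$, so $|\beta|\lesssim\kappa^4/g_*$. Their sum is $\lesssim(E/g_*)\|\psi\|_4$.

*Detuned triads*, $|\Xi|\ge C_0\kappa^4$. Here $|\Upsilon|\gtrsim|\Xi|\gtrsim g_*^2$, and so

$$|\beta/\Upsilon|\lesssim\min\big(1/g_*,\ \kappa^2/g_*^2\big). \tag{S8}$$

We set

$$\phi_k=\psi_k+\sum_{\rm detuned}\frac\beta\Upsilon\,\psi_p^\sigma\psi_q^{\sigma'} .$$

The first bound in Eq. (S8) gives

$$\|\phi-\psi\|_j\lesssim(E/g_*)\|\psi\|_j,\qquad j=0,4. \tag{S9}$$

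From now on $E/g_*$ is small, so that $\|\phi\|_j\asymp\|\psi\|_j$.

On differentiating $\phi$ with Eq. (S2), the detuned part of $B$ cancels. The new terms have the forms $(\beta/\Upsilon)R_p\psi_q$ and $(\beta/\Upsilon)B_p\psi_q$, up to conjugation and exchange of $p$ and $q$. The former sum to $\lesssim(E/g_*)\|R\|_0$.

For the latter we use the second bound in Eq. (S8) and expand $B_p$ over $p=p'+p''$. The resulting coefficient is $\lesssim\max(|p'|,|p''|,|q|)^4/g_*^2$. These terms therefore sum to $\lesssim(E/g_*)^2\|\psi\|_4$.

Finally,

$$\|\psi\|_2\lesssim\varepsilon^{-2}\|\psi\|_4\lesssim g_*^{-2}\|\psi\|_4. \tag{S10}$$

Combining these bounds with Eq. (S4), we obtain

$$\dot\phi_k=\lambda(k)\phi_k+B^{\rm res}_k(\psi)+\tilde R_k,\qquad \|\tilde R\|_0\lesssim\frac E{g_*}\|\psi\|_4+(E+F)F_*. \tag{S11}$$

## 3. Validity and blow-up of the amplitude equation

*Proof of (i).* Equation (5) is a resonant average of the kind studied for weakly nonlinear Ginzburg-Landau equations in Ref. [14]. It is locally well posed in the norm $\sum|K|^6|A_K|$, because $K^2|e^{-DK^4T}|\lesssim T^{-1/2}$.

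Define $\chi=\varepsilon^2/g_*$, so that

$$\chi^{-2}=\min_{P\cdot Q\neq0}\big(\varepsilon^{-2}|P\cdot Q|+\max(|P|,|Q|)^4\big).$$

Only finitely many pairs have bounded length, so $\chi\to0$. Always $\chi\gtrsim\varepsilon$. If the nonzero values of $P\cdot Q$ stay away from zero, then $\chi\asymp\varepsilon$.

Let $\psi^A_k=\varepsilon^2A_K(\varepsilon^4t)e^{-i\omega k^2t}$ for $k=\varepsilon K$ with $|k|\le k_0$. Then $\|\psi^A\|_j\lesssim\varepsilon^{2+j}$ for $j\le6$. By Eqs. (5) and (S7), $\psi^A$ solves $\dot\psi^A=\lambda\psi^A+B^{\rm res}(\psi^A)$ with a residual of norm $O(\varepsilon^8)$. The residual comes from the $k^6$ term in $\lambda$, the dependence of $D,a,b$ on $\delta$, and the cutoff at $k_0$.

Suppose that $\|\psi-\psi^A\|_0+F\le\varepsilon^2$ on an initial time interval. There $E/g_*\lesssim\chi$. Put $\zeta=\phi-\psi^A$. Bilinearity, the inequality $\|\cdot\|_j\lesssim\varepsilon^{-2}\|\cdot\|_{j+2}$ and Eq. (S9) give

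$$\|B^{\rm res}(\psi)-B^{\rm res}(\psi^A)\|_0\lesssim\varepsilon^2\|\psi-\psi^A\|_2\lesssim\varepsilon^2\|\zeta\|_2+\chi\|\psi\|_4 .$$

Since $\operatorname{Re}\lambda\le\delta k^2-ck^4$, Eqs. (S11) and (S5) yield

$$\frac d{dt}\|\zeta\|_0+c\|\zeta\|_4\lesssim\varepsilon^2\|\zeta\|_2+\chi\|\psi\|_4+\varepsilon^2F_*+\varepsilon^8,\qquad \dot F+cF_*\lesssim\|\psi\|_4 .$$

We now use $\|\psi\|_4\lesssim\|\zeta\|_4+\varepsilon^6$ and $\varepsilon^2k^2\le\theta k^4+\varepsilon^4/\theta$ with a small fixed $\theta$. For a large fixed $C_1$, the quantity $\mathcal E=\|\zeta\|_0+C_1\varepsilon^2F$ then obeys

$$\dot{\mathcal E}\lesssim\varepsilon^4\mathcal E+\chi\varepsilon^6 .$$

Initially $\|\zeta\|_0+F\lesssim\chi\varepsilon^2$. Gronwall's inequality gives $\mathcal E\lesssim\chi\varepsilon^2$ for $t\le T_0/\varepsilon^4$. Equation (S5) gives $F\lesssim F(0)+\varepsilon^4$, and Eq. (S9) gives $\|\psi-\psi^A\|_0\lesssim\chi\varepsilon^2$.

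For small $\varepsilon$ these bounds improve the assumed one, which therefore holds on the whole interval. Returning to the original variables adds errors $\lesssim\|\psi-\psi^A\|_0+F+\varepsilon^4$. This proves (i).

*Proof of (ii).* Among $P$, $Q$ and $K=P+Q$ there are no other resonances, so these modes span an invariant subspace. Their amplitudes $A_1,A_2,A_3$ obey

$$\dot A_1=\lambda_1A_1-bP^2A_3\bar A_2,\qquad \dot A_2=\lambda_2A_2-bQ^2A_3\bar A_1,\qquad \dot A_3=\lambda_3A_3-aK^2A_1A_2,$$

where $\lambda_j$ are the linear coefficients in Eq. (5). For $S=A_3\bar A_1\bar A_2$ we find

$$\dot S=(\lambda_3+\bar\lambda_1+\bar\lambda_2)S-aK^2|A_1A_2|^2-\bar bP^2|A_2A_3|^2-\bar bQ^2|A_1A_3|^2 .$$

Condition (4) says that $a$ and $\bar b$ lie in a common open half-plane, which is the half-plane criterion of Ref. [11]. Choose $\theta$ such that $e^{i\theta}a$ and $e^{i\theta}\bar b$ have negative real parts. Put

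$$V=\operatorname{Re}(e^{i\theta}S),\qquad W=\sum_{j<l}|A_jA_l|^2\ge3|S|^{4/3}.$$

Young's inequality gives

$$\dot V\ge cW-C\ge3c|V|^{4/3}-C .$$

Thus every solution for which $V$ exceeds some constant $V_0$ blows up in finite time.

A global solution must have $V\le V_0$ at all times. The time average of $W$ is then at most $2C/c$ over all long intervals $[0,T]$. So the solution spends an infinite total time in $\mathcal Z=\{W\le4C/c\}$.

The set $\mathcal Z$ has finite volume in $\mathbb C^3$, because where one amplitude $A_j$ is large the other two are $O(1/|A_j|)$. The flow has constant divergence $\gamma=2\operatorname{Re}(\lambda_1+\lambda_2+\lambda_3)$. Hence the initial data whose solution lies in $\mathcal Z$ at time $T$ have volume at most $e^{-\gamma T}|\mathcal Z|$.

For $\gamma>0$ this is integrable in $T$. Almost every solution then spends only a finite time in $\mathcal Z$ and cannot be global. This proves (ii).

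## 4. Subcritical traveling patterns

We prove (iii) by a Lyapunov-Schmidt reduction. The estimates of Section 1 do not depend on the lattice, so they apply to the wave vectors $k_j=j_1p+j_2q$ with $j\in\mathbb Z^2$. By Eq. (6), $|k_j|\asymp\kappa|j|$. We assign to mode $j$ the frequency $j\cdot\Omega$, where

$$\Omega_1=\omega p^2+\kappa^4\nu_1,\qquad \Omega_2=\omega q^2+\kappa^4\nu_2,$$

and $\nu$ lies in a fixed bounded set.

*Noncritical modes.* We have

$$\omega k_j^2-j\cdot\Omega=\omega\big[j_1(j_1-1)p^2+j_2(j_2-1)q^2\big]+O(\kappa^4|j|^2).$$

For $j\notin\{0,1\}^2$ the bracket is $\gtrsim\kappa^2|j|^2$. Since $k_0$ is small, it follows that $|ij\cdot\Omega+\lambda(k_j)|\gtrsim k_j^2$ for these slow modes. On the fast subspaces, the semigroup bound shows that $(ij\cdot\Omega+\Lambda)^{-1}$ has norm $\lesssim(1+k_j^{2m})^{-1}$. The equation for the mean of $w$ holds identically.

Introduce the norm $\|U\|_\sharp=\kappa^{-2}(\|\psi\|_2+F_*)$. By Eq. (S1), $\|\mathcal N\|_0\lesssim\kappa^2\|U\|_\sharp^2$. On the noncritical modes, the inverse of the linear operator maps $\|\cdot\|_0$ to $\|\cdot\|_\sharp$ with norm $\lesssim\kappa^{-2}$.

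We prescribe the three critical amplitudes

$$\psi_{(1,0)}=\kappa^2A_1,\qquad \psi_{(0,1)}=\kappa^2A_2,\qquad \psi_{(1,1)}=\kappa^2A_3,$$

with $A_j$ bounded. The contraction principle determines the remaining part $U'$ as a continuous function of $(A,\nu)$, with $\|U'\|_\sharp\lesssim\kappa^4$.

*Critical modes.* We take $A_1,A_2>0$, which fixes the two translations. Equation (S4) gives $\|R\|_0\lesssim\kappa^8$. The contribution of $U'$ to $B$ is also $O(\kappa^8)$, and so are the corrections to the coefficients from $p\cdot q$ and $\delta$.

Let $(P,Q,K)=(p,q,p+q)/\kappa$. Dividing the three critical equations by $\kappa^6$, we obtain

$$\begin{aligned}\xi_1A_1+bP^2A_3A_2&=O(\kappa^2),\\ \xi_2A_2+bQ^2A_3A_1&=O(\kappa^2),\\ \xi_3A_3+aK^2A_1A_2&=O(\kappa^2).\end{aligned} \tag{S12}$$

Here $\xi_j=r_j+i\eta_j$. The real parts are the damping rates, for example $r_1=|\delta|P^2/\kappa^2+P^4\operatorname{Re}D$, and all satisfy $r_j\asymp1$.

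We use $\eta_1=P^4\operatorname{Im}D-\nu_1$ and $\eta_2=Q^4\operatorname{Im}D-\nu_2$ as unknowns. Then $\eta_3=\eta_1+\eta_2+\Delta$ with the bounded detuning

$$\Delta=2\omega\,p\cdot q/\kappa^4+(K^4-P^4-Q^4)\operatorname{Im}D .$$

Equations (S12) are six real equations for six real unknowns.

*Leading order.* With zero right-hand sides, eliminating $A_3$ gives

$$\xi_1\xi_3=ab\,P^2K^2A_2^2,\qquad \xi_2\xi_3=ab\,Q^2K^2A_1^2. \tag{S13}$$

Thus $\xi_1$ and $\xi_2$ have a common argument $\vartheta\in(-\pi/2,\pi/2)$, which must satisfy

$$\vartheta+\arctan\frac{(r_1+r_2)\tan\vartheta+\Delta}{r_3}=\arg(ab).$$

The left-hand side increases strictly from $-\pi$ to $\pi$. A solution therefore exists exactly under condition (4), and it is unique. The moduli in Eq. (S13) then fix $A_1,A_2>0$.

This solution is nondegenerate. Indeed, the two phase equations in Eq. (S13) involve only $(\eta_1,\eta_2)$ and have the positive definite Jacobian

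$$\begin{pmatrix}\alpha_1+\alpha_3&\alpha_3\\ \alpha_3&\alpha_2+\alpha_3\end{pmatrix},\qquad \alpha_j=r_j/|\xi_j|^2>0 .$$

The remaining equations determine $A_1,A_2,A_3$ explicitly.

*Persistence.* The parameters $r_j,\Delta,P^2,Q^2,K^2$ range over a compact set on which this construction applies. The solution and the inverse Jacobian are therefore uniformly bounded, and $A_1,A_2$ stay away from zero.

Rewrite Eq. (S12) as a fixed point problem using this inverse Jacobian. The resulting continuous map sends a ball of radius $C\kappa^2$ around the leading-order solution into itself. Brouwer's theorem gives an exact solution, and $\|U\|\asymp\kappa^2$. This proves (iii).

## 5. Stability threshold

*Lower bounds.* Let $\delta\le0$. We show, for every lattice and also for $d=1$, that

$$\Theta\gtrsim|\delta|+g. \tag{S14}$$

First, Eqs. (S1), (S2) and (S5) give

$$\frac d{dt}(E+F)+c\big(|\delta|\,\|\psi\|_2+F_*\big)\lesssim(E+F)(\|\psi\|_2+F_*).$$

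So solutions with $E+F\ll|\delta|$ decay, and $\Theta\gtrsim|\delta|$.

Next let $r=\|u(0)\|$, and suppose that $E+F\le C_*r$ on an initial interval, with $C_*r/g$ small. Equations (S11), (S5) and (S10), together with the bound on $B^{\rm res}$, give

$$\frac d{dt}\|\phi\|_0+c\|\psi\|_4\lesssim\frac{C_*r}g\|\psi\|_4+C_*rF_*,\qquad \dot F+cF_*\lesssim\frac{C_*r}{g^2}\|\psi\|_4 .$$

For a large fixed $C_1$, the quantity $\mathcal E=\|\phi\|_0+C_1C_*rF$ therefore satisfies

$$\dot{\mathcal E}\le-c'\big(\|\psi\|_4+C_*rF_*\big).$$

Thus $E\lesssim r$, and Eq. (S5) gives $F\lesssim r$. These constants do not depend on $C_*$. Choosing first $C_*$ large and then $r/g$ small, the assumed bound persists for all times and $\mathcal E$ decays exponentially. This proves Eq. (S14). For $d=1$ one has $g\asymp\varepsilon$.

*Upper bounds.* The patterns of (iii) have constant norm. Hence $\Theta\lesssim\kappa^2$ for every pair $p,q\in\varepsilon\Gamma$ with small $\kappa$ that satisfies Eq. (6).

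If $\Gamma$ contains an orthogonal pair, suitable multiples satisfy Eq. (6) with $\kappa^2\asymp|\delta|+\varepsilon^2$. Since $g\gtrsim\varepsilon^2$, this proves Eq. (7).

For an arbitrary lattice, round two orthogonal vectors of length $2|\delta|^{1/2}$ to points of $\varepsilon\Gamma$. Then $|p\cdot q|\lesssim\varepsilon\kappa$, so Eq. (6) holds for $\varepsilon\ll|\delta|^{3/2}$. This proves the last statement of (iv).

*Generic lattices.* Equation (8) rests on two facts, valid for almost every $\Gamma$ and every $0<s<1/4$.

- **(a)** All nonzero $P,Q\in\Gamma$ satisfy $|P\cdot Q|\gtrsim(|P||Q|)^{1-d-s}$.
- **(b)** For every large power of two $K$, there are $P,Q\in\Gamma$ with lengths $\asymp K$, differing by at most a factor two, such that $|P\cdot Q|\le K^{2-2d+s}$.

By (a),

$$g^2\gtrsim\inf_{K\ge1}\big(\varepsilon^2K^{2-2d-2s}+\varepsilon^4K^4\big)\gtrsim\varepsilon^{\frac{4d}{d+1}+2s},$$

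as one sees by splitting at $K=\varepsilon^{-1/(d+1)}$. This gives the lower bound in Eq. (8).

For the upper bound, apply (b) with $(\varepsilon K)^2$ comparable to a large multiple of $|\delta|+\varepsilon^{2d/(d+1)-s}$. Then $\kappa^2\ge|\delta|$ and $K\ge\varepsilon^{-1/(d+1)-s/2}$. It follows that $\varepsilon^2K^{2-2d+s}\ll\varepsilon^4K^4$, so Eq. (6) holds.

Since $4P\cdot Q=|P+Q|^2-|P-Q|^2$, facts (a) and (b) concern small gaps in the Laplace spectrum of a torus. For $d=2$ such gaps are studied in Refs. [15–17], from which we take the second-moment method. We give a proof for all $d\ge2$.

Let $G$ be the Gram matrix of $\Gamma$. For coordinate vectors $X,Y\in\mathbb Z^d$,

$$P\cdot Q=\langle G,M\rangle,\qquad M=\tfrac12(XY^T+YX^T),\qquad |M|\asymp|X||Y|.$$

*Proof of (a).* In a bounded set of matrices $G$, the inequality $|\langle G,M\rangle|<(|X||Y|)^{1-d-s}$ holds on a set of measure $\lesssim(|X||Y|)^{-d-s}$. This is summable over $X$ and $Y$. The Borel-Cantelli lemma proves (a), after discarding the countably many hyperplanes $\langle G,M\rangle=0$.

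*Proof of (b).* Fix $G_0$ and two $G_0$-orthonormal vectors. Let $\mathcal U$ and $\mathcal V$ be small balls around them, with $\mathcal U$ much smaller than $\mathcal V$. Let $\Phi\ge0$ be a smooth bump function, positive at $G_0$ and supported sufficiently close to it.

Let $\Psi\ge0$ be smooth, supported in $[-1,1]$, positive on $[-\frac12,\frac12]$, and of integral one. With $\Psi_\eta(x)=\Psi(x/\eta)/\eta$, define

$$Z_\eta(G)=\sum_{X\in K\mathcal U,\;Y\in K\mathcal V}\Psi_\eta(\langle G,M\rangle).$$

We must show that $Z_\eta>0$ for $\eta=K^{2-2d+s}$.

We compare with $\eta_0=K^{3/2}$. For each $X$, the slab $|\langle G,M\rangle|\le\eta_0/2$ has width $\asymp K^{1/2}$ and crosses the central part of $K\mathcal V$. It contains $\gtrsim K^{d-1/2}$ integer points of that ball. Hence

$$Z_{\eta_0}\gtrsim K^{2d-2}\quad\text{on the support of }\Phi. \tag{S15}$$

The function $\varrho=\Psi_\eta-\Psi_{\eta_0}$ has mean zero. Its Fourier transform satisfies

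$$|\hat\varrho(t)|\lesssim\min\big(1,(\eta_0|t|)^{1/2}\big),\qquad \int|\hat\varrho|\,dt\lesssim1/\eta .$$

The integral $\int\Phi\,(Z_\eta-Z_{\eta_0})^2\,dG$ is a sum over quadruples $(X,Y,X',Y')$. By Fourier inversion, each term is at most a constant times

$$I=\iint|\hat\varrho(t)\hat\varrho(t')|\,\big(1+|tM-t'M'|\big)^{-4}dt\,dt' .$$

Let $\theta$ be the sine of the angle between $M$ and $M'$. Then $|tM-t'M'|\gtrsim K^2(\theta|t|+|t'-c_0t|)$ for some real $c_0$. Integrating first over $t'$ gives

$$I\lesssim K^{-2}\min\big(\eta^{-1},\ \eta_0^{1/2}(K^2\theta)^{-3/2}\big)=\min\big(K^{2d-4-s},\ K^{-17/4}\theta^{-3/2}\big). \tag{S16}$$

We now count the quadruples for which this sine is at most $\theta$. The quadratic form of $M$ vanishes on $X^\perp$, so that of $M'$ is $O(\theta K^2)$ there. The projection of $Y'$ onto $X^\perp$ has length $\asymp K$, so the projection of $X'$ has length $O(\theta K)$. Thus all $2\times2$ minors of $(X,X')$ are $O(\theta K^2)$. The same holds for $(Y,Y')$.

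There are two kinds of such pairs $(X,X')$.

- Parallel pairs are multiples of a common primitive vector $X_0$. Their number is $\lesssim\sum_{|X_0|\lesssim K}(K/|X_0|)^2\lesssim K^d\log K$.
- For other pairs, some minor is a nonzero integer of size $O(\theta K^2)$. By the divisor bound, each value of the minor allows at most $K^{2+o(1)}$ choices of its four entries. The other entries allow $O(K^{2d-4})$ choices.

The number of quadruples is therefore at most $K^{o(1)}(K^d+\theta K^{2d})^2$.

We use the first bound in Eq. (S16) for $\theta\le K^{-d}$, and the second on dyadic ranges of larger $\theta$. This gives

$$\int\Phi\,(Z_\eta-Z_{\eta_0})^2\,dG\le K^{4d-4+o(1)}\big(K^{-s}+K^{-1/4}\big).$$

By Eq. (S15) and Chebyshev's inequality, the set where $Z_\eta=0$ has $\Phi$-measure at most $K^{-s+o(1)}$. This is summable over powers of two, so the Borel-Cantelli lemma gives (b) almost everywhere near $G_0$. Countably many such neighborhoods cover all Gram matrices, and countably many values of $s$ suffice. This completes the proof of (iv).

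## 6. Example: Nonreciprocal Cahn-Hilliard model with nonzero mean densities

Consider the model [2,3,5]

$$\begin{aligned}\partial_t\rho_1&=\nabla^2\big(-\sigma\rho_1+\rho_1^3-\nabla^2\rho_1-\alpha\rho_2\big),\\ \partial_t\rho_2&=\nabla^2\big(-\sigma\rho_2+\rho_2^3-\nabla^2\rho_2+\alpha\rho_1\big),\end{aligned}$$

with $\alpha>0$ and equal mean densities $\rho_0$. It satisfies (A1)–(A3) with $\delta=\sigma-3\rho_0^2$, $\omega=\alpha$ and $D=1$.

With $e=(1,-i)$, $\ell=\frac12(1,i)$ and $\mathbb D'[w]=6\rho_0\operatorname{diag}(w_1,w_2)$, we find

$$a=3\rho_0(1-i),\qquad b=3\rho_0(1+i),\qquad ab=18\rho_0^2 .$$

Condition (4) thus holds for every $\rho_0\ne0$.

For $p\perp q$ with $|p|=|q|=\kappa$, we have $\Delta=0$ and $\vartheta=0$. Equation (S13) then gives the amplitude of the traveling square pattern:

$$|\psi_p|^2=\frac{(\kappa^2-\delta)(2\kappa^2-\delta)}{18\rho_0^2}\,\big(1+O(\kappa^2)\big),\qquad -\kappa^2\le\delta\le0 .$$

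On a long circle, the same model has a continuous transition to stable traveling waves [6, Theorem 3.3], and Eq. (S14) gives $\Theta\gtrsim\varepsilon$. At $\delta=0$ the threshold drops to $\varepsilon^{4/3+o(1)}$ on almost every two-dimensional torus, and to order $\varepsilon^2$ on a square one.
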